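\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\e}{\mathrm{e}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\Pol}{\mathcal{P}_0}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dist}{\operatorname{dist}}
\renewcommand{\d}{\,\mathrm{d}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{intrthm}{Theorem}
\renewcommand{\theintrthm}{\Alph{intrthm}}
\numberwithin{equation}{section}

\title{The sharp growth of Hoeffding projections in $H^p$ spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Rzeszut and Wojciechowski proved that the $m$-th Hoeffding projection $P_m$ is bounded on the Hardy space $H^1(\D^\N)$, with norm between two unspecified exponential functions of $m$. We show that this norm is of order $2^m/\sqrt m$. More generally, $P_m$ is bounded on $H^p(\D^\N)$ for all $0<p<\infty$, and for $p\neq2$ its norm is of order $r_p^{-m}/\sqrt m$, where $r_p$ is the best constant in an inequality for functions of one variable. We also find the sharp order in the theorem of Bourgain and Kwapie\'n on $L^p(\Omega^\N)$.
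\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

A square integrable function on a power $\Omega^\N$ of a probability space is an orthogonal sum $F=\sum_AP_AF$ over finite sets $A\subset\N$, where $P_AF$ depends only on the variables in $A$ and has mean zero in each of them. This is the Hoeffding decomposition, and
\[
P_m=\sum_{|A|=m}P_A
\]
is the $m$-th Hoeffding projection. Bourgain \cite{Bwalsh} showed that its norm on $L^p$, $1<p<\infty$, is at most $c_p^m$. Kwapie\'n \cite{Kw} obtained $c_p\lesssim p/\log p$ for $p\ge2$. On $L^1$ the projections $P_m$, $m\geq1$, are unbounded unless $\Omega$ is trivial.

Analytic functions behave better. Let $H^p(\D^\N)$ be the closure of the analytic polynomials in $L^p(\T^\N)$. Here $P_m$ keeps the monomials that involve exactly $m$ variables. Using Hardy martingales and decoupling, Rzeszut and Wojciechowski \cite{RW} proved that $P_1$ is bounded on $H^1(\D^\N)$ and that
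\begin{equation}\label{eq:RW}
c^m\le\|P_m\|_{H^1}\le\frac{m^m}{m!}\|P_1\|_{H^1}^m
\end{equation}
for some $c>1$. The range of $P_m$ in $H^1$ was studied further by Rzeszut \cite{R}. Since $\|P_1\|_{H^1}\ge2/\sqrt3$ by a theorem of Brevig and Seip \cite{BS}, the upper bound in \eqref{eq:RW} grows faster than $3^m$. Our first result gives the true order.

\begin{intrthm}\label{A}
For every $m\ge1$,
\[
\frac{(2m/\e)^m}{m!}\le\|P_m\|_{H^1}\le\frac{3\cdot2^m}{\sqrt{2\pi m}}.
\]
\end{intrthm}

The ratio of the two bounds tends to $3$. The main result of the paper covers all finite exponents, including those below $1$, for which even boundedness appears to be new. We leave out $p=2$, where all the norms equal $1$.

\begin{intrthm}\label{B}
Let $0<p<\infty$, $p\ne2$, and let $r_p$ be the largest $r\geq0$ such that
\[
\|1-rg\|_{L^p(\T)}\le\|1+g\|_{L^p(\T)}
\]
for all analytic polynomials $g$ with $g(0)=0$. Then $0<r_p<1$ and
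\[
\|P_m\|_{H^p}\simeq_p\frac{r_p^{-m}}{\sqrt m},\qquad m\ge1.
\]
\end{intrthm}

We have no closed formula for $r_p$ in general, but we show that
\begin{equation}\label{eq:values}
r_1=\frac12,\qquad r_4+\frac1{r_4}=1+\sqrt2,\qquad
\lim_{p\to0}r_p^{\,p}=1-\frac1\e,\qquad
\lim_{p\to\infty}\frac{p\,r_p}{\log p}=\frac12.
\end{equation}
In the setting of Bourgain and Kwapie\'n the base is given by an elementary inequality. By duality it is enough to consider $p>2$.

\begin{intrthm}\label{C}
Let $2<p<\infty$ and let $\rho_p$ be the largest $r\geq0$ such that
\[
(1+rs)^p-prs\le(s-1)^p+ps\qquad\text{for all }s\ge2.
\]
Then $\|P_m\|_{L^p(\Omega^\N)}\lesssim_p\rho_p^{-m}/\sqrt m$ for $m\geq1$, and the reverse estimate holds if $\Omega$ is nonatomic. Moreover $\rho_p\sim\log p/(2p)$ as $p\to\infty$.
\end{intrthm}

The same orders of growth hold for $P_{\le m}=P_0+\dots+P_m$. Through the Bohr lift, Theorems \ref{A} and \ref{B} describe the projection of the Hardy space $\mathcal H^p$ of Dirichlet series onto the integers $n$ with $\omega(n)=m$ distinct prime factors. Along the way we find that the multiplier $w^{\omega(n)}$ is bounded on $\mathcal H^1$ if and only if $|w|^2+|w||1-w|\le1$.

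The proofs use the noise operator $T_w=\sum_mw^mP_m$. Its contractivity on $L^p$ for small negative $w$ is a known route to Bourgain's theorem; see \cite[Section 10.4]{OD}. Recovering projections from complex values of $w$ goes back to Pisier \cite{Pi}, and Eskenazis and Ivanisvili \cite{EI} exploited the shape of the region of contractivity on the discrete cube. We show that in our setting this region reaches beyond the circle $|w|=r_p$ everywhere except at $-r_p$, and does so at a quadratic rate. This accounts for the factor $m^{-1/2}$.

In one variable, the closest work concerns the norm of $f\mapsto f-f(0)$. Our test functions for $p=1$ are of the kind found by Brevig and Seip \cite{BS}, and the computation of $r_4$ parallels that of Bampouras and Llinares \cite{BL}. Andersson, Bampouras and Llinares \cite{ABL} study general $p$ through least superharmonic majorants and their angular monotonicity, tools which we use as well.

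Section \ref{s:pre} collects the general facts we need. Theorems \ref{C}, \ref{A} and \ref{B} are proved in Sections \ref{s:Lp}, \ref{s:H1} and \ref{s:Hp}, which are independent of each other. The remaining assertions about $r_p$ and $\rho_p$ are proved in the Appendix.

\section{Preliminaries}\label{s:pre}

\textbf{Notation.} The circle $\T$ carries the normalized arc measure $\PP$, with expectation $\E$, and $\mathrm{d}A$ is area measure. We write $\Pol$ for the analytic polynomials of one variable that vanish at $0$. Outside the Appendix, the positive constants $c,C$ and those implicit in $\lesssim$ and $\simeq$ depend only on $p$. Multiplying a function by a new variable of mean zero shows that $\|P_m\|$ and $\|P_{\le m}\|$ are nondecreasing in $m$. As $P_m=P_{\le m}-P_{\le m-1}$, the claim about $P_{\le m}$ follows from our theorems.

\textbf{Noise operators.} Let $X$ be $L^p(\Omega)$ with $1\le p<\infty$, or $H^p(\D)$ with $0<p<\infty$, in which case $\E f$ means $f(0)$. Put
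\[
\tau_wf=\E f+w(f-\E f),\qquad K=K(X)=\{w\in\C:\|\tau_w\|_{X\to X}\le1\}.
\]
The set $K$ is a compact subset of $\overline\D$, contains $0$, and is convex if $p\ge1$. By homogeneity and density, $w\in K$ if and only if $\|1+wg\|_p\le\|1+g\|_p$ for all $g\in X$ of mean zero; for $H^p$ it suffices to take $g\in\Pol$.

On functions of $n$ variables, $T_w=\sum_mw^mP_m$ equals $\tau_w^{\otimes n}$. By Fubini's theorem $T_w$ is a contraction for $w\in K$. For $w\notin K$, testing on $f^{\otimes n}$ shows that it is unbounded on the infinite product. If a closed curve $\Gamma$ winds once around $0$ and $F$ depends on finitely many variables, then
\begin{equation}\label{eq:cauchy}
P_mF=\frac1{2\pi i}\int_\Gamma T_wF\,\frac{\mathrm{d}w}{w^{m+1}}.
\end{equation}
For $p\ge1$ and $\Gamma\subset K$ we get
\begin{equation}\label{eq:upper}
\|P_m\|\le\frac1{2\pi}\int_\Gamma|w|^{-m-1}|\mathrm{d}w|.
\end{equation}
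In particular, for $p\geq1$ and $r>0$ the inclusion
\begin{equation}\label{eq:contact}
\{-s\e^{i\theta}:|\theta|\le\pi,\ 0\le s\le r+c\theta^2\}\subset K
\end{equation}
implies $\|P_m\|=O(r^{-m}/\sqrt m)$. The matching lower bound needs no information on the shape of $K$.

\begin{lem}\label{l:lower}
If $p\ge1$, $m\geq1$ and $w\notin K$, then $\|P_m\|\ge|w|^{-m}(m/\e)^m/m!$.
\end{lem}

\begin{proof}
Choose $f\in X$ and $h\in L^{p'}$ of norm one with $|\langle\tau_wf,h\rangle|>1$. Set $\alpha=|\langle\E f,h\rangle|\le1$ and $\beta=|\langle f-\E f,h\rangle|$. Then $\alpha+|w|\beta>1$, and $q=|w|\beta/(\alpha+|w|\beta)$ lies in $(0,1]$. Pairing $P_mf^{\otimes n}$ with $h^{\otimes n}$ gives
\[
|w|^m\|P_m\|\ge\binom nm\alpha^{n-m}(|w|\beta)^m\ge\binom nm(1-q)^{n-m}q^m=:b_n(q).
\]
Take $n\ge m$ with $\frac m{n+1}<q\le\frac mn$. The function $b_n$ increases on $[0,m/n]$, and the sequence $\pi_k=(k/\e)^k/k!$ decreases. Hence
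\[
b_n(q)\ge b_n\Big(\frac m{n+1}\Big)=b_{n+1}\Big(\frac m{n+1}\Big)=\frac{\pi_m\pi_{n+1-m}}{\pi_{n+1}}\ge\pi_m.\qedhere
\]
\end{proof}

\textbf{Counting functions.} For $g\in\Pol$ let $N_g(\zeta)=\E\log|g-\zeta|-\log|\zeta|$ be the Nevanlinna counting function. It is continuous and subharmonic on $\C\setminus\{0\}$, and Littlewood's inequality gives $0\le N_g(\zeta)\le\log^+(\|g\|_\infty/|\zeta|)$. Since $\Delta N_g/2\pi$ is the law of $g$ minus the point mass at $0$, we have the classical formula
\begin{equation}\label{eq:green}
\E\psi(g)-\psi(0)=\frac1{2\pi}\int_\C N_g\,\Delta\psi\d A.
\end{equation}
We use it for smooth $\psi$ and for $\psi(\zeta)=|1+w\zeta|^p$, whose Laplacian is $p^2k_w$ with
\[
k_w(\zeta)=|w|^2|1+w\zeta|^{p-2}.
\]
For scalar or vector valued $g$ put $\En(g)=\E\,|g|^2(1+|g|)^{p-2}$.

\begin{lem}\label{l:energy}
For $0<p<\infty$ and $g\in\Pol$,
\[
\|1+g\|_p^p-1\simeq\int_\C N_g(\zeta)(1+|\zeta|)^{p-2}\d A\simeq\En(g).
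\]
\end{lem}

\begin{proof}
The weights $k_1$ and $(1+|\zeta|)^{p-2}$ are comparable outside the disc $|\zeta+1|\le\frac14$ and integrable on it. On this disc, $N_g$ is at most a constant times its integral over $\frac12<|\zeta+1|<\frac34$, by subharmonicity. So \eqref{eq:green} gives the first equivalence. The second is \eqref{eq:green} for $\psi=(1+|\zeta|^2)^{p/2}$, whose Laplacian is $p(2+p|\zeta|^2)(1+|\zeta|^2)^{p/2-2}$.
\end{proof}

\textbf{Minorants and rearrangements.} We quote two results.

\begin{thm}[Poletsky \cite{Po}; Bu and Schachermayer \cite{BuS}]\label{t:pol}
If $\phi:\C\to\mathbb R$ is continuous and bounded below, then $u(\zeta)=\inf_{g\in\Pol}\E\phi(\zeta+g)$ is the largest subharmonic minorant of $\phi$.
\end{thm}

A function of $t\in\mathbb R/2\pi\mathbb Z$ is \emph{symmetric decreasing} if it is a nondecreasing function of $\cos t$. Let $f^\#$ be the symmetric decreasing rearrangement of $f$. Besides the Hardy--Littlewood inequality $\int fh\le\int f^\#h^\#$ we need the following.

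\begin{thm}[Baernstein and Taylor \cite{BT}]\label{t:BT}
If $f,h,k$ are bounded and nonnegative and $k$ is symmetric decreasing, then
\[
\iint f(t)h(t')k(t-t')\d t\d t'\le\iint f^\#(t)h^\#(t')k(t-t')\d t\d t'.
\]
\end{thm}

\section{The norm of $P_m$ on $L^p(\Omega^\N)$}\label{s:Lp}

\begin{proof}[Proof of the norm estimates in Theorem \ref{C}]
Let $\Phi(\zeta)=|1+\zeta|^p-1-p\Re\zeta$, so that $\|1+g\|_p^p=1+\E\Phi(g)$ when $\E g=0$. The condition
\begin{equation}\label{eq:Phi}
\Phi(w\zeta)\le\Phi(\zeta)\qquad\text{for all }\zeta\in\C
\end{equation}
implies $w\in K$. For nonatomic $\Omega$ it is also necessary: take $g=\zeta(\one_E-\varepsilon)$ with $E$ of measure $\varepsilon\to0$. By definition, $\rho_p$ is the largest $r$ with $\Phi(rs)\le\Phi(-s)$ for $s\ge2$. Thus $-r\notin K$ for $r>\rho_p$, and Lemma \ref{l:lower} gives the lower bound. It remains to prove \eqref{eq:contact} with $r=\rho_p$.

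The function $\Phi(s\e^{it})$ is convex in $\cos t$, with derivative $ps(|1+s\e^{it}|^{p-2}-1)$. For real $x$,
\[
\frac{\Phi(x)}{x^2}=p(p-1)\int_0^1(1-y)|1+xy|^{p-2}\d y.
\]
Hence $\Phi(s)>\Phi(-s)$ for $s>0$, and $\Phi(x)/x^2$ has positive derivative for $x>0$. It follows that the maximum of $\Phi$ on $|\zeta|=s$ is $\Phi(s)$. The minimum $\mu(s)$ is $ps^2/2$ for $s\le2$ and $\Phi(-s)$ for $s\ge2$, and it is a $C^1$ function of $s$.

Define the $C^1$ function $R:(0,\infty)\to(0,1)$ by $\Phi(sR(s))=\mu(s)$. Implicit differentiation of $\Phi(sR)/s^2=p/2$ gives $R'<0$ on $(0,2]$, and $R(s)\to1$ as $s\to\infty$. Therefore $\min R=\rho_p$, and for small $\delta>0$ the set $J=\{R\le\rho_p+\delta\}$ is a compact subset of $(2,\infty)$.

Let $w=-r\e^{i\theta}$ with $r\le\rho_p+\delta$ and $|\theta|\leq\pi$, and let $\zeta=-s\e^{it}$. If $r\le R(s)$, then $\Phi(w\zeta)\le\Phi(rs)\le\mu(s)\le\Phi(\zeta)$. Otherwise $s\in J$ and $r>\rho_p$. Estimating a convex function of the cosine by a tangent and by a chord, we obtain
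\[
\Phi(\zeta)\ge\Phi(-s)+c(1-\cos t),\qquad
\Phi(w\zeta)\le\Phi(rs)-c(1-\cos(t+\theta)).
\]
Consequently
\[
\Phi(\zeta)-\Phi(w\zeta)\ge2c\big(1-\cos\tfrac\theta2\big)-C(r-\rho_p).
\]
So \eqref{eq:Phi} holds when $r-\rho_p$ is at most a small multiple of $\theta^2$.
\end{proof}

\section{The norm of $P_m$ on $H^1(\D^\N)$}\label{s:H1}

For $H^1$ the region of contractivity can be found exactly.

\begin{thm}\label{t:K1}
$K(H^1)=\{w:|w|^2+|w||1-w|\le1\}$. In particular $r_1=\frac12$.
\end{thm}

\begin{proof}
Factor $f\in H^1$ as $f=gh$ with $\|g\|_2^2=\|h\|_2^2=\|f\|_1$. Write $g=g_0+g_1$ and $h=h_0+h_1$, where $g_0=g(0)$ and $h_0=h(0)$. Then
\begin{equation}\label{eq:product}
\tau_wf=(g_0+wg_1)(h_0+wh_1)+w(1-w)g_1h_1.
\end{equation}
With $\lambda=|w|^2+|w||1-w|$, the Cauchy--Schwarz inequality gives
\[
\|\tau_wf\|_1\le\big(|g_0|^2+\lambda\|g_1\|_2^2\big)^{1/2}\big(|h_0|^2+\lambda\|h_1\|_2^2\big)^{1/2},
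\]
which is at most $\|f\|_1$ if $\lambda\le1$.

Suppose now that $\lambda>1$. In proving $w\notin K$ we may assume $|w|<1$, since $K$ is a convex subset of $\overline\D$ containing $0$. Choose $\kappa$ and $t\in(0,1)$ with
\[
\kappa^2=1-\frac1w,\qquad\Re\kappa\ge0,\qquad|w|=\frac{2t}{1+t^2}.
\]
The number $t_0=|1-\kappa|/|1+\kappa|\le1$ satisfies
\[
\frac{2t_0}{1+t_0^2}=\frac{|1-\kappa^2|}{1+|\kappa|^2}=\frac1{|w|+|1-w|}<|w|,
\]
so $t_0<t$. Hence there is a M\"obius map $g$ of $\D$ onto the disc $\{|\zeta-\kappa|<t|\zeta+\kappa|\}$ with $g(0)=1$. We have $\tau_w(g^2)=w(g-\kappa)(g+\kappa)$ and $|g-\kappa|=t|g+\kappa|$ on $\T$. Thus
\begin{align*}
\|\tau_w(g^2)\|_1&=\frac{|w|}2\,\E\big(t^{-1}|g-\kappa|^2+t|g+\kappa|^2\big)\\
&=\frac{|w|}2\big(t^{-1}|1-\kappa|^2+t|1+\kappa|^2\big)+\|g-1\|_2^2\\
&>|w||1-\kappa^2|+\|g-1\|_2^2=\|g^2\|_1,
\end{align*}
where the inequality is strict because $t\ne t_0$.
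\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
The lower bound is Lemma \ref{l:lower} with $w\uparrow-\frac12$. For the upper bound consider the curve
\[
w(\alpha)=-\frac{\e^{3i\alpha}}{2\cos\alpha},\qquad|\alpha|\le\frac\pi3.
\]
It is closed and winds once around $0$. Since $|1-w|=(1+2\cos2\alpha)/(2\cos\alpha)$, it satisfies $|w|^2+|w||1-w|=1$. As $1+8x^2\le9x$ on $[\frac12,1]$,
\[
\Big|\frac{w'}w\Big|=|3i+\tan\alpha|=\frac{\sqrt{1+8\cos^2\alpha}}{\cos\alpha}\le\frac3{\sqrt{\cos\alpha}}.
\]
By \eqref{eq:upper} and the substitution $\cos\alpha=\e^{-s^2/2}$,
\begin{align*}
\|P_m\|_{H^1}&\le\frac{3\cdot2^m}\pi\int_0^{\pi/2}(\cos\alpha)^{m-1/2}\d\alpha\\
&=\frac{3\cdot2^m}\pi\int_0^\infty\frac{s\,\e^{-ms^2/2}}{\sqrt{2\sinh(s^2/2)}}\d s\le\frac{3\cdot2^m}{\sqrt{2\pi m}}.\qedhere
\end{align*}
\end{proof}

The identity \eqref{eq:product} does not require $g$ and $h$ to commute. Functions in $H^1$ with values in the trace class factor in the same way into Hilbert--Schmidt valued $H^2$ functions \cite{Sa}, so Theorem \ref{A} holds for them with the same constants. The vector valued extension in \cite{RW} assumes the analytic UMD property, which the trace class lacks \cite{HP}.

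\section{The norm of $P_m$ on $H^p(\D^\N)$}\label{s:Hp}

Fix $0<p<\infty$, $p\ne2$, and write $K=K(H^p)$ and $r=r_p$. Let $\phi_w(\zeta)=|1+\zeta|^p-|1+w\zeta|^p$. For $g\in\Pol$ we study the deficit
\[
D(w,g)=\|1+g\|_p^p-\|1+wg\|_p^p=\E\phi_w(g)=\frac{p^2}{2\pi}\int_\C N_g(k_1-k_w)\d A.
\]
It is continuous and superharmonic in $w$. Since $\En(wg)\le|w|^{\min(p,2)}\En(g)$ for $|w|\le1$, Lemma \ref{l:energy} gives
\begin{equation}\label{eq:small}
D(w,g)\gtrsim\En(g)\qquad\text{for }|w|\le c.
\end{equation}
Thus $r>0$. Also $r<1$, because $D(-1,x(z+z^2))=\frac14p^2(p-2)x^3+O(x^4)$ changes sign at $x=0$.

For $w\in K\cap\D$ let $u_w$ be the largest subharmonic minorant of $\phi_w$, and put $V_w=\phi_w-u_w\ge0$. Theorem \ref{t:pol} gives $u_w(0)=0$, so $\E u_w(g)\geq0$ and
\begin{equation}\label{eq:DV}
D(w,g)\ge\E V_w(g).
\end{equation}

\subsection{Symmetrization}

Write $\zeta=\sigma s\e^{it}$, where $s=|\zeta|$ and $\sigma$ is the sign of $2-p$. Rearrangements are taken in $t$, separately for each $s$. The choice of $\sigma$ makes both $k_{-r}$ and $-k_1$ symmetric decreasing. The next lemma follows the method of Baernstein's star function \cite{Ba,BT}.

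\begin{lem}\label{l:sym}
For $g\in\Pol$ we have $\int_\C N_g^\#(k_1-k_{-r})\d A\ge0$.
\end{lem}

\begin{proof}
We drop the subscripts $g$ and $-r$ from $N,\phi,u,V$. We first show that $V$ is symmetric decreasing. It is even in $t$, since $\phi$ is. Let $\zeta\mapsto\zeta'$ be the reflection in a line through $0$ other than $\mathbb R$, and let $H$ be the open side of this line not containing $\sigma$. On $H$ we have $\Delta\phi(\zeta)\ge\Delta\phi(\zeta')$, so
\[
\tilde u(\zeta)=\phi(\zeta)-V(\zeta')=\phi(\zeta)-\phi(\zeta')+u(\zeta')
\]
is subharmonic there. Its upper limits on $\partial H$ do not exceed $u$. The function equal to $\max(u,\tilde u)$ on $H$ and to $u$ elsewhere is therefore a subharmonic minorant of $\phi$. By maximality $\tilde u\le u$, that is, $V(\zeta)\le V(\zeta')$ on $H$. Varying the line proves the claim.

Pass to the coordinates $(x,t)$ with $s=\e^x$, and let $M_\delta$ denote the average over discs of radius $\delta<1$ in these coordinates. Then $N\le M_\delta N$ and $u\le M_\delta u$. Fix $x$ and an arc $I$ centred at $t=0$, and choose $E$ with $|E|=|I|$ and $\int_EN=\int_IN^\#$. Applying Theorem \ref{t:BT} to each slice of the disc, we get
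\[
\int_IN^\#\d t=\int_EN\d t\le\int_EM_\delta N\d t\le\int_IM_\delta N^\#\d t.
\]
As $V(x,\cdot)$ is a superposition of indicators of such arcs,
\[
\iint VN^\#\d x\d t\le\iint V\,M_\delta N^\#\d x\d t=\iint N^\#M_\delta V\d x\d t.
\]
These integrals are finite. Indeed $N^\#\le(\log\|g\|_\infty-x)_+$, while $u(0)=0$ gives $\int V\d t\le\int\phi\d t=O(\e^{2x})$ as $x\to-\infty$. Since $M_\delta V-V\le M_\delta\phi-\phi$, we conclude that
\[
\iint N^\#\,\frac8{\delta^2}(M_\delta\phi-\phi)\d x\d t\ge0.
\]
The function $8\delta^{-2}(M_\delta\phi-\phi)$ is the convolution of $\phi_{xx}+\phi_{tt}=p^2\e^{2x}(k_1-k_{-r})$ with a probability density supported in the disc of radius $\delta$. Letting $\delta\to0$ finishes the proof.
\end{proof}

\begin{prop}\label{p:quad}
For $g\in\Pol$ and $|\theta|\le\pi$ we have $D(-r\e^{i\theta},g)\gtrsim\theta^2\En(g)$. In particular $K$ contains the disc $|w|\le r$.
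\end{prop}

\begin{proof}
Let $N=N_g$ and $q=k_1-k_{-r}$, and let $q_0$ be the mean of $q$ over $t$. The function $\mu(s)=\frac1{2\pi}\int|1+s\e^{it}|^p\d t$ is strictly increasing, with $\mu(s)-1\sim p^2s^2/4$ at $0$ and $\mu(s)\sim s^p$ at infinity. Averaging \eqref{eq:green} over rotations therefore gives
\[
\int N^\#q_0\d A=\int Nq_0\d A=\frac{2\pi}{p^2}\E\big(\mu(|g|)-\mu(r|g|)\big)\ge2c_0\En(g)
\]
with $c_0=c_0(p)>0$. There is a compact set $J\subset(0,\infty)\setminus\{1,1/r\}$, independent of $g$, such that
\[
\int_{s\notin J}N^\#|q-q_0|\d A\le c_0\En(g).
\]
For very small and very large $s$ this follows from Lemma \ref{l:energy}, because $q-q_0=o((1+s)^{p-2})$ there. Near $s=1$ and $s=1/r$ we use the local integrability of $q$ and the bound $N\lesssim\En(g)$, which comes from subharmonicity and Lemma \ref{l:energy}.

For $s\in J$, the derivatives of $k_{-r}$ and $-k_1$ with respect to $\cos t$ lie in a fixed interval $[\kappa,1/\kappa]$, $\kappa>0$. Set
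\[
X=\int N^\#q\d A,\qquad Y=\int_{s\in J}N^\#\cos t\d A.
\]
Both are nonnegative, the first by Lemma \ref{l:sym}. For $s\in J$ the function $q-q_0+\frac2\kappa\cos t$ is symmetric decreasing with mean zero, so its integral against $N^\#$ is nonnegative. Hence
\begin{equation}\label{eq:XY}
X+\tfrac2\kappa Y\ge c_0\En(g).
\end{equation}

Let $w=-r\e^{i\theta}$. On a circle with $s\in J$ we split
\[
k_w-k_1=\big(k_w-\kappa\cos(t+\theta)\big)+\big(-k_1-\kappa\cos t\big)+2\kappa\cos\tfrac\theta2\,\cos\big(t+\tfrac\theta2\big).
\]
Each of the three terms is a translate of a symmetric decreasing function. Apply the Hardy--Littlewood inequality to each of them, and to $k_w$ and $-k_1$ on the other circles. This gives
\[
\int N(k_1-k_w)\d A\ge X+2\kappa\big(1-\cos\tfrac\theta2\big)Y,
\]
and \eqref{eq:XY} yields the estimate. The last assertion follows from the minimum principle.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B} for $p\ge1$]
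The function $w\mapsto\|1+wg\|_p^p-1$ is convex, and lies between $0$ and $C\En(g)$ for $|w|\le2$. So it has Lipschitz constant $\lesssim\En(g)$ on $\D$. Together with Proposition \ref{p:quad} this gives \eqref{eq:contact}, and hence the upper bound. The lower bound is Lemma \ref{l:lower} with $w\uparrow-r$.
\end{proof}

\subsection{Hilbert space valued estimates}

From now on $0<p<1$, and \eqref{eq:upper} is no longer available. We shall instead control $T_wF$ for all $w$ in a short arc at once, by replacing $w$ with a diagonal matrix.

Let $v\in\C^d$ be a unit vector and $g$ a $\C^d$-valued polynomial with $g(0)=0$. Write $g=g_1v+h$ with $h\perp v$. For a scalar or a matrix $W$ put
\[
D_v(W,g)=\|v+g\|_p^p-\|v+Wg\|_p^p,\qquad\En_\perp(g)=\E\,|h|^2(1+|g|)^{p-2}.
\]
No constant below depends on $d$. Let $\gamma$ be a standard complex Gaussian vector in $\C^d$ and $g_\gamma=\langle g,\gamma\rangle/\langle v,\gamma\rangle\in\Pol$. The usual Marcinkiewicz--Zygmund averaging gives, for scalar $w$,
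\begin{equation}\label{eq:gauss}
D_v(w,g)=c\,\E_\gamma|\langle v,\gamma\rangle|^pD(w,g_\gamma).
\end{equation}
At each point of $\T$, the pair $(\langle v,\gamma\rangle,g_\gamma)$ has the law of $(\gamma_1,g_1+|h|\gamma_2/\gamma_1)$, where $\gamma_1,\gamma_2$ are independent standard complex Gaussians. We work on the compact set
\[
K_0=\{w\in K:r/2\le|w|\le(1+r)/2\}.
\]

\begin{lem}\label{l:stab}
There is $\eta=\eta(p)\in(0,\frac12]$ such that for $w\in K_0$,
\[
\En_\perp(g)+\PP(|v+wg|<\eta)\lesssim D_v(w,g).
\]
\end{lem}

\begin{proof}
For $|w|^p<\lambda\le1$ the set
\[
Q_{w,\lambda}=\{k_w\ge\lambda k_1\}=\big\{\zeta:|\zeta+1/w|^{2-p}\le\lambda^{-1}|w|^p|\zeta+1|^{2-p}\big\}
\]
is a closed disc depending continuously on $(w,\lambda)$, with $-1/w$ in its interior. We claim that for some $\lambda<1$,
\begin{equation}\label{eq:Vpos}
V_w\ge c\quad\text{on }Q_{w,\lambda}\qquad\text{for all }w\in K_0.
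\end{equation}
Fix $w_0\in K_0$, and let $U$ be an open disc concentric with $Q_{w_0,1}$ and slightly larger. Denote its Poisson integral by $\mathrm P_U$ and its Green function by $G_U$. On $U$,
\[
V_w(\zeta)\ge\phi_w(\zeta)-\mathrm P_U\phi_w(\zeta)=\frac{p^2}{2\pi}\int_UG_U(\zeta,\cdot)(k_w-k_1)\d A.
\]
Take $w=w_0$ and let $U$ shrink to $Q_{w_0,1}$. The integral over $Q_{w_0,1}$ is at least a fixed positive multiple of $\dist(\zeta,\partial U)$. On the rest of $U$, the function $k_{w_0}-k_1$ tends to $0$ uniformly, while $\int_UG_U(\zeta,\cdot)\d A\lesssim\dist(\zeta,\partial U)$. So we can fix $U$ with $\phi_{w_0}-\mathrm P_U\phi_{w_0}>0$ on $U$. By continuity, \eqref{eq:Vpos} holds for $w\in K_0$ near $w_0$ and $\lambda$ near $1$. Compactness proves the claim. Fix such a $\lambda$ and write $Q=Q_{w,\lambda}$.

Next consider
\[
\phi(\zeta,s)=\big(|\zeta+1|^2+s^2\big)^{p/2}-|w|^p\big(|\zeta+1/w|^2+s^2\big)^{p/2},
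\]
so that $D_v(w,g)=\E\phi(g_1,|h|)$. For $\zeta\notin Q$, the definition of $Q$ gives
\[
\frac{\partial\phi}{\partial(s^2)}\ge\frac p2(1-\lambda)\big(|\zeta+1|^2+s^2\big)^{p/2-1}.
\]
For $\zeta\in Q$ we have $\phi(\zeta,s)-\phi(\zeta,0)\ge(1-|w|^p)s^p-C$. Hence, with a large constant $s_1$ and $\Sigma=\{g_1\in Q,\ |h|\le s_1\}$,
\[
\phi(g_1,|h|)-\phi(g_1,0)\ge c|h|^2(1+|g|)^{p-2}-C\one_\Sigma.
\]
Since $\E\phi(g_1,0)=D(w,g_1)\ge0$, we obtain $\En_\perp(g)\lesssim D_v(w,g)+\PP(\Sigma)$. Also $\{|v+wg|<\eta\}\subset\Sigma$ for small $\eta$.

It remains to bound $\PP(\Sigma)$. By \eqref{eq:gauss}, \eqref{eq:DV} and \eqref{eq:Vpos},
\[
D_v(w,g)\gtrsim\E\,\E_\gamma|\gamma_1|^p\,\one_Q(g_1+|h|\gamma_2/\gamma_1).
\]
On $\Sigma$, by convexity of $Q$, the indicator equals $1$ whenever $\gamma_2/\gamma_1$ lies in $(Q-g_1)/s_1$. This is a disc of radius $\simeq1$ containing $0$. So the right side is $\gtrsim\PP(\Sigma)$.
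\end{proof}

\begin{lem}\label{l:pert}
If $w\in K_0$ and $B$ is a matrix with $\|B\|\le c$, then
\[
D_v(w+B,g)\ge\tfrac12D_v(w,g)-C\big(|\langle Bv,v\rangle|+\|B\|^2\big)\En(g).
\]
\end{lem}

\begin{proof}
Put $\delta=\|B\|$, $\beta=|\langle Bv,v\rangle|$, $y=v+wg$ and $\omega=(1+|g|)^{p-2}$. We must estimate the mean of $|y+Bg|^p-|y|^p$ from above. Where $|y|<\eta$ we have $|g|\le C$, and this difference is at most $(C\delta)^p$. By Lemma \ref{l:stab}, this set contributes at most $\frac14D_v(w,g)$ if $\delta$ is small.

Where $|y|\ge\eta$ we have $|y|\simeq1+|g|$, and concavity of $x^{p/2}$ gives
\[
|y+Bg|^p-|y|^p\le\tfrac p2|y|^{p-2}\big(2\Re\langle Bg,y\rangle+\delta^2|g|^2\big).
\]
Let $b=\langle Bg,v\rangle\in\Pol$ and $\Theta=\beta|g|+\delta|h|$. Then $|b|\le\Theta$ and $|\langle Bg,y\rangle-b|\le2\Theta|g|$. On $E=\{|g|\le\frac12\}$ we have $|y|\geq\eta$ and $|y|^{p-2}=1+O(|g|)$. Off $E$ we have $|b|\le2\Theta|g|$. Therefore, where $|y|\ge\eta$,
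\begin{equation}\label{eq:pointwise}
|y+Bg|^p-|y|^p\le p\,\one_E\Re b+C(\Theta|g|+\delta^2|g|^2)\omega.
\end{equation}

To treat the linear term we truncate with an outer function, as in \cite{Bemb}. Let $\chi$ be outer with $|\chi|=\min(1,1/|2g|)$ on $\T$ and $\chi(0)>0$. Then $\E b\chi=0$ and
\[
\E|1-\chi|^2\le2(1-\chi(0))\le2\,\E\log^+|2g|\lesssim\En(g).
\]
Since $\omega\simeq1$ on $E$ and $|\chi|\lesssim|g|\omega$ off $E$,
\[
|\E\one_Eb|\le\E\one_E\Theta|1-\chi|+\E\one_{\T\setminus E}\Theta|\chi|\lesssim(\E\Theta^2\omega)^{1/2}\En(g)^{1/2}.
\]
The term $\E\Theta|g|\omega$ obeys the same bound. So the mean of the right side of \eqref{eq:pointwise} is at most
\[
C(\beta+\delta^2)\En(g)+C\delta\,\En_\perp(g)^{1/2}\En(g)^{1/2}.
\]
By Lemma \ref{l:stab}, the last term is at most $\frac14D_v(w,g)+C'\delta^2\En(g)$.
\end{proof}

\subsection{The upper bound for $p<1$}

Proposition \ref{p:quad} and the case $d=1$ of Lemma \ref{l:pert} give \eqref{eq:contact}. Hence for small $x_0>0$ the disc
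\[
G=\{|w-x_0|\le R\},\qquad R=r+x_0,
\]
lies in $K\cap\{|w|\le(1+r)/2\}$. The superharmonic function $D(\cdot,g)$ is nonnegative on $G$ and satisfies \eqref{eq:small}. Comparison with the Green function of $G$ gives $D(w,g)\gtrsim\dist(w,\partial G)\En(g)$ on $G$. At each point of $\T$, the event $\{|\langle v,\gamma\rangle|\ge1,\ |g_\gamma|\ge|g|\}$ has probability bounded below. Since $x^2(1+x)^{p-2}$ increases, \eqref{eq:gauss} extends the estimate to vectors:
\begin{equation}\label{eq:hopf}
D_v(w,g)\gtrsim\dist(w,\partial G)\,\En(g),\qquad w\in G.
\end{equation}

Let $A$ be a large constant, let $m$ be large in terms of $A$, and consider the circle
\[
w(t)=x_0-(R-A/m)\e^{it},\qquad|t|\le\pi.
\]
Take $t_1,\dots,t_d$ in an interval $I$ of length at most $m^{-1/2}$, and let $W$ be the diagonal matrix with entries $w(t_j)$. For any unit vector $v$, the number $w=\langle Wv,v\rangle$ is a convex combination of these entries. So $w\in K_0\cap G$ and $\dist(w,\partial G)\ge A/m$, while $B=W-w$ satisfies $\langle Bv,v\rangle=0$ and $\|B\|\le m^{-1/2}$. By Lemma \ref{l:pert} and \eqref{eq:hopf},
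\[
D_v(W,g)\ge\frac{cA-C}m\,\En(g)\ge0
\]
once $A=A(p)$ is large enough. Thus $f\mapsto f(0)+W(f-f(0))$ is a contraction on $\C^d$-valued $H^p$.

Let $F$ be an analytic polynomial in several variables. Applying this contraction in each variable to $d^{-1/2}(F,\dots,F)$, we get
\[
\Big\|\Big(\frac1d\sum_{j=1}^d|T_{w(t_j)}F|^2\Big)^{1/2}\Big\|_p\le\|F\|_p.
\]
By the Cauchy--Schwarz inequality and convergence of Riemann sums,
\[
\Big\|\int_I|T_{w(t)}F|\d t\Big\|_p\le|I|\,\|F\|_p.
\]
We have $|w(t)|\ge(r-A/m)\e^{ct^2}$, and $\|\cdot\|_p^p$ is subadditive. Summing over intervals of length $m^{-1/2}$, we find for every $L\ge0$ that
\begin{equation}\label{eq:tail}
\Big\|\int_{L/\sqrt m\le|t|\le\pi}T_{w(t)}F\,\frac{w'(t)\d t}{w(t)^{m+1}}\Big\|_p\le C\e^{-cL^2}\frac{r^{-m}}{\sqrt m}\|F\|_p.
\end{equation}
By \eqref{eq:cauchy}, the case $L=0$ is the upper bound in Theorem \ref{B} for large $m$. Small $m$ are covered by the monotonicity of $\|P_m\|$.

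\subsection{The lower bound for $p<1$}

We apply the saddle point method to a tensor power of an almost extremal function. Since $\|P_m\|\ge1$, we may assume that $m$ is large. There is a nonzero $g\in\Pol$ with
\[
D(-r,g)\le\En(g)/m,
\]
for otherwise Lemma \ref{l:pert} would put a neighbourhood of $-r$ in $K$. Although $g$ depends on $m$, the constants below do not. Let $f=1+g$ and $\varepsilon=\En(g)/\|f\|_p^p$. Lemma \ref{l:energy} gives $\varepsilon\lesssim1$. With $S=\{|1-rg|\ge\eta\}$, Lemma \ref{l:stab} gives
\begin{equation}\label{eq:mass}
M:=\E\one_S|1-rg|^p\ge\|f\|_p^p-CD(-r,g)\ge\e^{-C'\varepsilon/m}\|f\|_p^p.
\end{equation}
Let $\widetilde\E$ be the expectation for the probability density $M^{-1}\one_S|1-rg|^p$, and put $\xi=-rg/(1-rg)$. On $S$ we have $|1-rg|\simeq1+|g|$, so
\[
|\xi|\lesssim1,\qquad\widetilde\E|\xi|^2\lesssim\varepsilon,\qquad
1-r\e^zg=(1-rg)\big(1+(\e^z-1)\xi\big).
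\]

The function $\Lambda(z)=\widetilde\E\log(1+(\e^z-1)\xi)$ is analytic in a fixed disc about $0$. By Jensen's inequality and \eqref{eq:mass},
\begin{equation}\label{eq:Lambda}
p\Re\Lambda(z)\le\log\frac{\|1-r\e^zg\|_p^p}M\le\frac{C\varepsilon}m-\frac{D(-r\e^z,g)}{\|f\|_p^p}.
\end{equation}
The right side is at most $C\varepsilon$ by Lemma \ref{l:energy}. The Borel--Carath\'eodory inequality then gives
\[
\Lambda(z)=az+\tfrac12bz^2+O(\varepsilon|z|^3),\qquad|a|+|b|\lesssim\varepsilon,
\]
where $a=\widetilde\E\xi$ and $b=\widetilde\E(\xi-\xi^2)$. Now combine \eqref{eq:Lambda} with \eqref{eq:hopf} at $z=-t$, and with Proposition \ref{p:quad} at $z=\pm it$ and $z=\pm i/\sqrt m$, where $t>0$ is a small constant. The three choices yield, respectively,
\[
\Re a\gtrsim\varepsilon,\qquad\Re b\gtrsim\varepsilon,\qquad|\Im a|\lesssim\varepsilon/\sqrt m.
\]
Take $n=\lceil m/\Re a\rceil$ and $F=f^{\otimes n}$. Then $n\varepsilon\simeq m$ and $|na-m|\lesssim\sqrt m$, and \eqref{eq:mass} gives $M^n\gtrsim\|F\|_p^p$.

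Equip $S^n$ with the probability density $M^{-n}|T_{-r}F|^p$. The coordinate copies $\xi_1,\dots,\xi_n$ of $\xi$ are independent. Put
\[
Z=\frac1{\sqrt m}\Big(\sum_j\xi_j-m\Big),\qquad Y=\frac1m\sum_j(\xi_j-\xi_j^2).
\]
By the Chebyshev and Markov inequalities, with probability at least $\frac12$,
\begin{equation}\label{eq:good}
|Z|+|Y|\le C,\qquad\Re Y\ge c,\qquad\sum_j|\xi_j|^2\le Cm.
\end{equation}
On this event, Taylor expansion of the logarithm gives, uniformly for bounded complex $y$ and $w=-r\e^{y/\sqrt m}$,
\[
w^{-m}T_wF=(-r)^{-m}\,T_{-r}F\,\exp\big(Zy+\tfrac12Yy^2+O(m^{-1/2})\big).
\]
For fixed $L$, the arc $w(t)$, $|t|\le L/\sqrt m$, converges in the coordinate $y$ to the segment $[-iL',iL']$, where $L'=LR/r$. Hence, uniformly on the event \eqref{eq:good} as $m\to\infty$,
\[
\Big|\int_{|t|\le L/\sqrt m}T_{w(t)}F\,\frac{w'(t)\d t}{w(t)^{m+1}}\Big|
=\frac{|T_{-r}F|}{r^m\sqrt m}\,\Big|\int_{-L'}^{L'}\e^{iZs-Ys^2/2}\d s+o(1)\Big|.
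\]
As $L\to\infty$, the last integral tends to $\sqrt{2\pi/Y}\,\e^{-Z^2/(2Y)}$. Under \eqref{eq:good} the convergence is uniform and the limit is bounded away from $0$. So for large $L$ and $m\ge m(L)$, the left side has $L^p$ norm at least
\[
c\,M^{n/p}\frac{r^{-m}}{\sqrt m}\ge c'\frac{r^{-m}}{\sqrt m}\|F\|_p,
\]
with $c'$ independent of $L$. Fix $L$ so large that the factor $C\e^{-cL^2}$ in \eqref{eq:tail} is at most $c'/2$. Then \eqref{eq:cauchy} gives $\|P_mF\|_p\gtrsim r^{-m}m^{-1/2}\|F\|_p$. This completes the proof of Theorem \ref{B}.\qed

\section{Appendix}

We prove the last three assertions of \eqref{eq:values} and the asymptotic formula for $\rho_p$. Constants in this section do not depend on $p$. For $0<a<1$ let $f_a(z)=(a+z)/(1+az)$.

\textbf{The exponent $4$.} For $g\in\Pol$,
\[
D(-r,g)=4(1-r^2)\|g\|_2^2+4(1+r^3)\,\E|g|^2\Re g+(1-r^4)\|g\|_4^4.
\]
Since $\|\Re g\|_2^2=\frac12\|g\|_2^2$, we have $(\E|g|^2\Re g)^2\le\frac12\|g\|_2^2\|g\|_4^4$; compare \cite[Lemma 2.1]{BL}. The constant $\frac12$ is optimal, because $g=a-f_a$ gives $a^2/(1+a^2)$. Replacing $g$ by its real multiples, we see that for $0<r<1$ the condition $-r\in K$ reads $(1+r^3)^2\le2(1-r^2)(1-r^4)$. With $y=r+1/r$ this is $(y-1)^2\le2y(y-2)$, or $y\ge1+\sqrt2$.

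\textbf{Large exponents.} Fix $0<\eta<1$, let $p$ be large and $r=(1-\eta)\log p/(2p)$. For $2\le s\le2+\eta$ we have $(1+rs)^p\le p$, and for $s\ge2+\eta$ we have $1+rs\le s-1$. Thus $\rho_p\ge r$. Section \ref{s:Lp} shows that $-\rho_p\in K(L^p(\T))$, so $r_p\ge\rho_p$.

For the other direction take $a=1-1/p$. The law of $f_a$ on $\T$ has density at least $1/(2p)$, so $\Re f_a\le\eta-1$ with probability at least $c_\eta/p$. On this set
\[
\Re\tau_{-r_p}f_a\ge1+(2-\eta)r_p-2/p.
\]
Since $\|\tau_{-r_p}f_a\|_p\le1$, we get $(2-\eta)r_p\le(1+o(1))\log p/p$. Hence both $r_p$ and $\rho_p$ are asymptotic to $\log p/(2p)$.

\textbf{Small exponents.} Fix $0<\lambda<1$, set $w=-\lambda^{1/p}$ and let $p\to0$. Suppose first that $\lambda>1-1/\e$. Let $f$ be the outer function with $f(0)=1$ such that $|f|^p=\e$ on a set of measure $\varepsilon$ and $|f|^p=\e^{-\varepsilon/(1-\varepsilon)}$ elsewhere. Then
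\[
\|f\|_p^p=1+\varepsilon(\e-2)+O(\varepsilon^2),\qquad
\lim_{p\to0}\|\tau_wf\|_p^p=1+\varepsilon(\lambda\e-1).
\]
Fixing a small $\varepsilon$, we see that $w\notin K$ for small $p$. By Proposition \ref{p:quad}, $r_p^{\,p}<\lambda$.

Suppose now that $\lambda<\lambda'<1-1/\e$. Since $\log x\le x/\e$, there is $\eta>0$ with
\begin{equation}\label{eq:log}
(\lambda'x-1)_+\le(1-\eta)(x-1-\log x),\qquad x>0.
\end{equation}
For $g\in\Pol$ put $X=|1+g|^p$ and $\ell=\E X-1$. Let $0\le\chi\le1$ be a fixed smooth function equal to $1$ for $|\zeta|\le\frac12$ and to $0$ for $|\zeta|\ge1$. The function $\psi(\zeta)=\chi(\zeta/p^2)(|1+\zeta|^p-1)$ satisfies $|\Delta\psi|\le C/p$. For small $p$ we have $p^2/|w|\geq4$, and \eqref{eq:green} gives
\[
\E\psi(wg)\le\frac{C|w|^2}p\int_{|\zeta|\le p^2/|w|}N_g\d A
\le\frac{C|w|^2}p\Big(\frac{2p^2}{|w|}\Big)^{2-p}\int N_gk_1\d A\le C'p\,\ell.
\]
Where $|wg|\ge p^2/2$ we have $|1+wg|\le6p^{-2}|w||1+g|$, and hence $|1+wg|^p\le\lambda'X$ for small $p$. By \eqref{eq:log} and $\E\log X\ge0$,
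\[
\|1+wg\|_p^p-1\le\E\psi(wg)+\E(\lambda'X-1)_+\le(C'p+1-\eta)\,\ell\le\ell.
\]
Thus $r_p^{\,p}\ge\lambda$ for small $p$, and $r_p^{\,p}\to1-1/\e$.

\end{document}
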